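\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
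\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Supersingular twisted Kummer varieties]{On rational curves on supersingular twisted Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Li conjectured that supersingular irreducible symplectic varieties are unirational, and in particular rationally chain connected. They proved the weaker property for the Kummer varieties coming from untwisted sheaves on an abelian surface, where the Artin invariant is at most two. We treat the maximal Artin invariant, three, which requires twisted sheaves. In odd characteristic $p$ we show that the Kummer varieties of twisted sheaves of rank $p$ are rationally chain connected in every dimension $2n$ with $n\ge 2p+12$. The proof covers them by images of unirational K3 surfaces, using extensions and the symplectic form.
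\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>2$, $A$ is a supersingular abelian surface over $k$ which is not superspecial, and $\cX\to A$ is a $\mu_p$-gerbe with nonzero class in $\Br(A)$. Such pairs depend on two parameters, one for the surface and one for the Brauer class.

Let $\Lambda$ be the lattice of Mukai vectors of $\cX$-twisted sheaves. The smallest positive rank of such a sheaf is $p$. For $v\in\Lambda$ of rank $p$ we denote by $M(v)$ the moduli space of torsion free twisted sheaves with Mukai vector $v$. It is the twisted analogue of the product of $\Pic^0(A)$ with a Hilbert scheme of points of $A$. By a {\em twisted Kummer variety} $K(v)$ we mean a connected component of a general fiber of the Albanese map of $M(v)$, with its reduced structure. In characteristic zero this construction gives varieties of generalized Kummer type \cite{Yo}.

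Extending Artin's conjecture for K3 surfaces, Fu and Li \cite{FL} conjectured that a supersingular irreducible symplectic variety is unirational, hence rationally chain connected. They proved rational chain connectedness for Albanese fibers of moduli of untwisted sheaves on supersingular abelian surfaces. There the Mukai lattice has discriminant $p^2$ or $p^4$. The lattice $\Lambda$ has discriminant $p^6$, that is, Artin invariant three, the largest value allowed by the second Betti number $7$ of a generalized Kummer variety. In particular no derived equivalence removes the twist.

The maximal Artin invariant is the open case for K3 surfaces as well. Zou \cite{Zo} recently proved that supersingular K3 surfaces of Artin invariant at most nine are unirational. He sweeps out the surface with curves coming from its twists of the next Artin invariant, and at the top of the range there are no such twists. Our main result treats the top of the range for Kummer varieties of large dimension, with no further condition on the pair $(A,\cX)$.

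\begin{theorem}\label{main}
Let $v\in\Lambda$ have rank $p$ and square $v^2=2n+2\ge 0$.
\begin{enumerate}
\item $M(v)$ is a nonempty, smooth, connected projective variety of dimension $2n+4$ (Propositions \ref{moduli} and \ref{diagonal});
\item If $n\ge 2p+12$, then $K(v)$ has dimension $2n$ and is rationally chain connected (Section \ref{sec_rcc}).
\end{enumerate}
\end{theorem}

Every value of $n$ occurs (Remark \ref{disc}). Part (1) follows standard lines, and the new statement is (2). It falls short of the full conjecture in two ways: we do not prove unirationality, and we leave open the range $2\le n<2p+12$.

The rational curves come from the following construction. For $w\in\Lambda$ of rank zero, let $N(w)$ be the variety of twisted line bundles on smooth curves in $A$ with Mukai vector $w$.

\begin{theorem}\label{extension}
Let $e\in\Lambda$ have rank $p$ and $e^2\ge0$. Let $w=(0,D,s)\in\Lambda$, where $D$ is an ample class containing a smooth curve, and assume $\langle e,w\rangle=1$. There is an open subset $U\subset M(e)\times N(w)$, with complement of codimension at least two, such that:
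\begin{enumerate}
\item for $(E,L)\in U$ one has $\Hom(E,L)=0$ and $\dim\Ext^1(L,E)=1$, and the nonsplit extension $0\to E\to V\to L\to0$ is torsion free;
\item the morphism $h:U\to M(e+w)$, $(E,L)\mapsto V$, is \'etale.
\end{enumerate}
\end{theorem}

The map $h$ is modelled on Voisin's map for cubic fourfolds \cite{Vo}, which Chen \cite{Ch} described by extensions. When $D^2=4$, the variety $N(w)$ is covered by open subsets of supersingular K3 surfaces of Artin invariant at most three (Section \ref{sec_k3}). For a K3 surface this value is far from maximal, so Zou's theorem applies. A count of squares modulo $p$ shows that at most three extension steps are needed to bring in a class with $D^2=4$. Markman's formula for the diagonal \cite{Ma} then shows that the resulting surfaces connect the Albanese fibers.

\section{Notation and background material}

Here we set up the lattices and moduli spaces used later. Cohomology is $\ell$-adic with rational coefficients, for some $\ell\ne p$. The statements of the paper are insensitive to extension of the algebraically closed ground field, so we assume that $k$ is uncountable.

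\subsection{The N\'eron--Severi lattice}

The N\'eron--Severi lattice of a supersingular abelian surface is even of signature $(1,5)$. Its discriminant group is $(\ZZ/p)^2$ in the superspecial case and $(\ZZ/p)^4$ otherwise, and the discriminant form is nonsplit \cite[Section 6]{Og}. Let $R$ be the radical of $\NS(A)/p$. It follows that
\[
\Pi:=(\NS(A)/p)/R
\]
is an anisotropic plane over $\FF_p$. In particular
\begin{equation}\label{isotropic}
G\cdot\NS(A)\subset p\ZZ\qquad\text{for every $G\in\NS(A)$ with $G^2=0$.}
\end{equation}

Reider's theorem holds on abelian surfaces in characteristic $p$ \cite{SB}: an ample class $D$ with $D^2\ge10$ is very ample unless $D\cdot G\le2$ for some effective $G\neq0$ with $G^2=0$. By \eqref{isotropic}, every ample class on $A$ with $D^2\ge 10$ is very ample, and so contains a smooth curve.

\begin{lemma}\label{approximation}
Let $m$ be a positive integer prime to $p$, and let $\bar D\in\NS(A)/p$ have square $2m$. The set of ample classes $D$ with $D^2=2m$ and $D\equiv\bar D\pmod p$ affinely spans $\NS(A)_\QQ$.
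\end{lemma}

\begin{proof}
For every prime $q$ there is $D_q\in\NS(A)\otimes\ZZ_q$ of square $2m$. For $q\neq p$ the lattice contains a hyperbolic plane, and for $q=p$ we lift $\bar D$ by Hensel's lemma. By Hasse--Minkowski there is $D_0\in\NS(A)_\QQ$ of square $2m$ in the positive cone, and we may take $D_q=D_0$ for almost all $q$.

By Witt's theorem $D_q=g_qD_0$ for a rotation $g_q$. Since $D_0^\perp$ has rank five, we can take $g_q$ of spinor norm one. Strong approximation \cite[104:4]{OM} gives a rational rotation $g$ of spinor norm one such that $D=gD_0$ is integral and congruent to $\bar D$. As $g$ preserves the positive cone, $D$ is ample.

The set in the statement is stable under a subgroup of finite index in $SO(\NS(A))$, and such a subgroup is Zariski dense. So its affine span is stable under all rotations and contains $D\neq 0$. Hence it is the whole space.
\end{proof}

\subsection{Twisted sheaves and Mukai vectors}

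Twisted sheaves are coherent and $\cX$-twisted; see \cite{BL} for the formalism. Their rank is divisible by $p$, because $\cX$ has order $p$ in $\Br(k(A))$. A proper curve over $k$ has trivial Brauer group and $H^2(\cO)=0$. Therefore twisted line bundles exist on every curve in $A$, and they deform with the curve.

\begin{lemma}\label{F0}
There is a locally free twisted sheaf $F_0$ of rank $p$ with $\ch(F_0^\vee\otimes F_0)=p^2$.
\end{lemma}

\begin{proof}
Choose an elliptic curve $B_0\subset A$ and put $B=A/B_0$. Let $Y\to B$ parametrize twisted line bundles of a fixed degree on the fibers of $A\to B$. It is a torsor of finite order under the constant elliptic curve $\widehat B_0$. So $Y$ has trivial canonical bundle and is finite over $\widehat B_0\times B$. Hence it is a supersingular abelian surface.

The fiber class $f\in\NS(Y)$ is primitive, so $u\cdot f=1$ for some $u\in\NS(Y)^\vee$. Since $pu\in\NS(Y)$, the class
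\[
pu-\frac{(pu)^2}{2p}f
\]
is integral. It is isotropic and has degree $p$ on $f$. It is therefore a positive multiple of the class of an elliptic curve $B'\subset Y$, and $B'\to B$ has degree $1$ or $p$.

Since $\Br(B')=0$, the abelian surface $A'=A\times_BB'$ carries a twisted line bundle $L'$. The isogeny $\pi:A'\to A$ must have degree $p$, because the Brauer class of $\cX$ is nonzero. Put $F_0=\pi_*L'$. The kernel of $\pi$ is infinitesimal and $A'\times_AA'\cong A'\times\ker\pi$, so $\pi^*F_0$ is an iterated extension of $p$ copies of $L'$. This gives the Chern character.
\end{proof}

Twisted sheaves are thus the same as modules over the Azumaya algebra $F_0^\vee\otimes F_0$. They have finite locally free resolutions, and they satisfy Serre duality with trivial dualizing sheaf. We set
\[
v(F)=\tfrac1p\ch(F_0^\vee\otimes F),\qquad
\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's .
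\]
By Riemann--Roch and Lemma \ref{F0} we have $\chi(F,F')=-\langle v(F),v(F')\rangle$. Let $\Lambda$ be the group generated by the vectors $v(F)$. Note that $v(F_0)=(p,0,0)$, that a point has vector $\delta:=(0,0,1)$, and that a twisted line bundle $L$ on a curve $C$ has vector $(0,[C],\chi(F_0,L)/p)$.

\begin{lemma}\label{lattice}
There is a homomorphism $\lambda:\NS(A)\to\FF_p$ such that
\[
\Lambda=\{(r,c,s)\in p\ZZ\oplus\NS(A)\oplus\tfrac1p\ZZ \mid ps\equiv\lambda(c)\bmod p\}.
\]
If $C\subset A$ is a smooth connected curve, every $(0,[C],s)\in\Lambda$ is the vector of a twisted line bundle on $C$.
\end{lemma}

\begin{proof}
For an effective divisor $C$, let $\lambda(C)$ be $\chi(F_0,L)$ modulo $p$, where $L$ is a twisted line bundle on $C$. Tensoring $L$ by a line bundle of degree $d$ changes $\chi(F_0,L)$ by $pd$. So $\lambda(C)$ is well defined, and the last assertion will follow from the first.

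The function $\lambda$ is constant on linear systems, because $L$ deforms with $C$. It is additive, by the sequence
\[
0\to L(-C_1)|_{C_2}\to L\to L|_{C_1}\to0,\qquad C=C_1+C_2 .
\]
So it extends to $\Pic(A)$, and it kills the divisible group $\Pic^0(A)$. Finally, the Grothendieck group of twisted sheaves is generated by $F_0$, twisted line bundles on curves, and points.
\end{proof}

For $v=(p,c,s)\in\Lambda$ we define
\[
\lambda_v:\NS(A)/p\to\FF_p,\qquad\lambda_v(D)=c\cdot D-\lambda(D).
\]
As $w$ runs over the vectors $(0,D,s')\in\Lambda$ with fixed $D$, the number $\langle v,w\rangle$ runs over all integers congruent to $\lambda_v(D)$.

\begin{remark}\label{disc}
By Lemma \ref{lattice}, $\Lambda$ has the same discriminant as $p\ZZ\oplus\NS(A)\oplus\ZZ$, namely $p^6$. The function $c\mapsto c^2/2-\lambda(c)$ takes all values in $\FF_p$, as one sees by completing the square on a complement of $R$. Hence every even integer is the square of a vector of rank $p$.
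\end{remark}

\subsection{Moduli of twisted sheaves of rank $p$}

A nonzero map between torsion free twisted sheaves of rank $p$ is injective, and it is an isomorphism if the Mukai vectors agree. In particular these sheaves are simple. By Hoffmann and Stuhler \cite{HS}, those with Mukai vector $v$ have a projective coarse moduli scheme $M(v)$.

\begin{proposition}\label{moduli}
If $v\in\Lambda$ has rank $p$ and $v^2\ge0$, then $M(v)$ is nonempty and smooth of dimension $v^2+2$.
\end{proposition}

\begin{proof}
Smoothness is Mukai's argument \cite{Mu}. The trace $\Ext^2(V,V)\to H^2(\cO_A)$ is dual to $k\to\End(V)$, so it is an isomorphism, even though $p$ divides the rank. It sends the obstruction to deforming $V$ to the obstruction to deforming the untwisted line bundle $\det V$, as in \cite[Theorem 4.5.3]{HL}. The latter vanishes because $\Pic(A)$ is smooth. The tangent space $\Ext^1(V,V)$ has dimension $v^2+2$.

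Write $v=(p,c,s)$. Choose a divisor $H$ such that $pH-c$ is the class of a smooth ample curve $C$, of genus $g$, and put $F=F_0(H)$. By Lemma \ref{lattice}, $v(F)-v=v(L)$ for a twisted line bundle $L$ on $C$. We have
\[
0\le v^2=2\chi(F,L)+2g-2 .
\]
A vector bundle on $C$ with Euler characteristic at least $1-g$ acquires a section after tensoring by a suitable line bundle of degree zero. This is the bound of Mukai and Sakai \cite{MS}, and in any characteristic it follows from Porteous' formula on the Jacobian. So we may assume that there is a nonzero map $F\to L$. Its kernel has vector $v+z\delta$ with $z\ge0$, and any subsheaf of colength $z$ in the kernel has vector $v$.
\end{proof}

Let $\Phi$ be the Fourier--Mukai transform defined by the Poincar\'e bundle. We consider the morphism
\[
a:M(v)\to\Pic(A)\times\Pic(\widehat A),\qquad V\mapsto\big(\det(F_0^\vee\otimes V),\ \det\Phi(F_0^\vee\otimes V)\big).
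\]

Let $\Gamma$ be a smooth projective curve and $\cF$ a flat family of twisted sheaves on $A\times\Gamma$. We denote by $\nu(\cF)\in\Lambda_\QQ$ the push-forward to $A$ of $\frac1p\ch(F_0^\vee\otimes\cF)$. A morphism $f:\Gamma\to M(v)$ comes from such a family, which is unique up to a line bundle on $\Gamma$. So it has a well defined class
\[
\nu(f)\in\Lambda_\QQ/\QQ v .
\]

\begin{proposition}\label{diagonal}
Let $v\in\Lambda$ have rank $p$ and $v^2\geq0$.
\begin{enumerate}
\item $M(v)$ is connected.
\item For morphisms $f:\Gamma\to M(v)$ such that $a\circ f$ is constant, the cohomology class $f_*[\Gamma]$ is a linear function of $\nu(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Markman's lemma \cite[Lemma 4]{Ma}. Let $W_0\to W_1\to W_2$ be a complex of vector bundles on a smooth variety, with injective first map. Assume that the cokernels of the second map and of the transpose of the first are line bundles on a smooth subvariety $\Delta$ of even codimension $d\geq2$, and that $\rk W_1-\rk W_0-\rk W_2=d-2$. Then $c_d(W_1-W_0-W_2)=[\Delta]$. The proof is a computation of Chern classes on the blow-up of $\Delta$, and is valid in any characteristic.

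Let $M$ be a component of $M(v)$ and $d=v^2+2$. For $H$ sufficiently ample, let $q:P\to M$ be the Severi--Brauer scheme with fibers $\PP(\Hom(F_0,V(H)))$. There is a universal sheaf $\cV$ on $A\times P$, and $q^*$ is injective on cohomology.

The relative $R\Hom(\cV_1,\cV_2)$ on $P\times P$ is represented by a complex of three vector bundles. The scheme where its fibers admit a nonzero homomorphism, in either direction, is $\Delta=P\times_MP$. By Serre duality the hypotheses of the lemma hold, and we get
\begin{equation}\label{markman}
c_d\big(-R\Hom(\cV_1,\cV_2)\big)=[P\times_MP].
\end{equation}

(1) For $V\in M$, the class $c_d(-R\Hom(V,\cV))$ is that of a fiber of $q$. For $V\in M(v)\setminus M$ it would vanish, since $R\Hom(V,\cV)[1]$ would be a vector bundle of rank $d-2$. By Grothendieck--Riemann--Roch this class depends only on $v$. Hence $M=M(v)$.

(2) Lift $f$ to $P$ and let $\cF$ be the pullback of $\cV$. The K\"unneth components of $\ch(F_0^\vee\otimes\cF)$ in $H^1(A)\otimes H^1(\Gamma)$ and $H^3(A)\otimes H^1(\Gamma)$ describe the action on $H^1$ of the two components of $a\circ f$, so they vanish. Thus
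\[
\tfrac1p\ch(F_0^\vee\otimes\cF)=v+\nu(\cF)\cdot[\mathrm{pt}].
\]
We pull \eqref{markman} back to $\Gamma\times P$ and push it forward to $P$. The right hand side gives $q^*f_*[\Gamma]$. Since $[\mathrm{pt}]^2=0$, Grothendieck--Riemann--Roch shows that the left hand side gives a linear function of $\nu(\cF)$, independent of $\Gamma$. This function vanishes on $v$, as we see by taking for $\Gamma$ a line in a fiber of $q$.
\end{proof}

\section{Extensions and the symplectic form}

This section contains the proof of Theorem \ref{extension}. Both the codimension estimates and the \'etaleness come from a single identity between $2$-forms.

\subsection{Additivity}

Fix an isomorphism $H^2(\cO_A)\cong k$. Let $\cF$ be a flat family of twisted sheaves over a smooth variety $S$, with Kodaira--Spencer map $\kappa$. We define a bilinear form on the tangent spaces of $S$ by
\[
\sigma_\cF(x,y)=\tr\big(\kappa(x)\circ\kappa(y)\big).
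\]
Its rank at a point $s$ is at most $\dim\Ext^1(\cF_s,\cF_s)$. By Serre duality it is nondegenerate wherever $\kappa$ is an isomorphism.

The next identity is well known. Comparisons of this kind are used in \cite{FM} to transport Lagrangian subspaces along extensions and syzygies.

\begin{lemma}\label{additive}
If $0\to\cF'\to\cF\to\cF''\to0$ is an exact sequence of flat families, then $\sigma_\cF=\sigma_{\cF'}+\sigma_{\cF''}$.
\end{lemma}

\begin{proof}
Choose finite locally free resolutions forming a short exact sequence of complexes. The Kodaira--Spencer class is represented by the \v Cech cocycle defined by local connections in the direction of $S$, as in \cite[Section 10.1]{HL}. These connections can be chosen to preserve the subcomplex. Then the cocycles for $\cF$ and their products are block triangular, and the diagonal blocks are the corresponding cocycles for $\cF'$ and $\cF''$. Taking traces gives the result.
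\end{proof}

\subsection{The extension map}

Let $w=(0,D,s)$ be as in Theorem \ref{extension}, and write $D^2=2m$. The smooth curves of class $D$ have genus $m+1$, and they form an open subset of a $\PP^{m-1}$-bundle over a component of $\Pic(A)$. The variety $N(w)$ is a torsor under their relative Jacobian. So it is smooth and irreducible of dimension $w^2+2$.

A small deformation of $L\in N(w)$, as a twisted sheaf on $A$, is again a line bundle on a smooth curve. Hence the tangent space to $N(w)$ at $L$ is $\Ext^1(L,L)$.

\vskip 4mm
\noindent{\bf Proof of Theorem \ref{extension}.}
Put $S=M(e)\times N(w)$. It has dimension
\[
d:=e^2+w^2+4=(e+w)^2+2=\dim M(e+w).
\]
Universal families exist \'etale locally on $S$, and this suffices for what follows. We denote families by the same letters as their members. The forms $\sigma_E+\sigma_L$ and $\sigma_E-\sigma_L$ are nondegenerate on $S$. So their restrictions to a smooth subvariety of codimension $c$ have rank at least $d-2c$.

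We will also use that a quotient $Q$ of $L$ of finite length $z$ satisfies $\dim\End(Q)=z$ and $\chi(Q,Q)=0$. By Serre duality, $\dim\Ext^1(Q,Q)=2z$.

\smallskip
{\em Step 1: the locus where $\Hom(E,L)\neq0$ has codimension at least two.}
Let $J$ be a reduced irreducible component, of codimension $c$. Over a dense smooth open subset of $J$ we can choose a family of nonzero maps $E\to L$ with flat kernel $E'$, flat image and flat cokernel $Q$. The sheaf $Q$ has finite length $z\ge0$. The sheaf $E'$ is torsion free of rank $p$, with vector $e-w+z\delta$. Hence
\[
\dim\Ext^1(E',E')=(e-w+z\delta)^2+2=d-4-2pz .
\]
By Lemma \ref{additive} we have $\sigma_E-\sigma_L=\sigma_{E'}-\sigma_Q$ on this open set. Comparing ranks gives
\[
d-2c\le d-4-2pz+2z,
\]
so $c\ge2$.

\smallskip
Let $S^0$ be the complement of this locus. Always $\Hom(L,E)=0$, and on $S^0$ also $\Ext^2(L,E)=\Hom(E,L)^\vee=0$. As $\chi(L,E)=-1$, the space $\Ext^1(L,E)$ is one dimensional on $S^0$. The nonsplit extensions $V$ therefore form a flat family.

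\smallskip
{\em Step 2: the locus in $S^0$ where $V$ has torsion has codimension at least two.}
Let $J$ be a reduced irreducible component, of codimension $c$. The torsion subsheaf $T\subset V$ injects into $L$. The quotient $Q=L/T$ has finite length $z$, and $z\ge1$ because the extension does not split. Over a dense smooth open subset of $J$ we get an exact sequence of flat families
\[
0\to E\to V/T\to Q\to0 .
\]
Here $V/T$ is torsion free, with vector $e+z\delta$. Thus $\sigma_E=\sigma_{V/T}-\sigma_Q$ has rank at most $e^2+2-2pz+2z$. It follows that $\sigma_E+\sigma_L$ has rank at most $d-2(p-1)z$, and so $c\ge p-1\ge2$.

\smallskip
Let $U\subset S^0$ be the open set where $V$ is torsion free. Steps 1 and 2 give (1). By Lemma \ref{additive}, the pullback by $h$ of the form $\sigma_V$ of $M(e+w)$ is $\sigma_E+\sigma_L$, which is nondegenerate. So the differential of $h$ is injective. Source and target are smooth of the same dimension, hence $h$ is \'etale.
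\qed

\section{Twisted line bundles on curves of genus three}\label{sec_k3}

In this section we find unirational surfaces in $N(w)$ when $w^2=4$. We rely on three facts about supersingular K3 surfaces in odd characteristic.
\begin{enumerate}
\item[(i)] The Kummer surface $\Km(A)$ is supersingular of Artin invariant two \cite{Og}.
\item[(ii)] Let $J\to\PP^1$ be a supersingular elliptic K3 surface with a section, of Artin invariant $\sigma$. The minimal model of a nontrivial, everywhere locally trivial torsor under its generic fiber is a supersingular K3 surface of Artin invariant $\sigma+1$ (see \cite{Ar}, \cite{BL} and \cite[Section 2]{Zo}).
\item[(iii)] A supersingular K3 surface of Artin invariant at most nine is unirational \cite[Theorem A]{Zo}.
\end{enumerate}

For a smooth curve $C\subset A$, let $P_C$ be the kernel of the norm map $\Nm:\Pic^0(C)\to A$. Over the complex numbers the geometry in the next lemma is due to Barth \cite{Ba}.

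\begin{lemma}\label{pencil}
Let $H$ be an ample line bundle on $A$ with $H^2=4$.
\begin{enumerate}
\item All members of the pencil $|H|$ are integral, and the general one is smooth of genus three.
\item If $C\in|H|$ is smooth, then $P_C$ is an elliptic curve.
\item If $C$ is the generic member, then $P_C$ is the generic fiber of an elliptic fibration on $\Km(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a member is a sum $C_1+C_2$ of nonzero effective divisors. If both have positive square, then $H^2\ge8$ by the Hodge index theorem. If $C_1^2=0$, then $0<H\cdot C_1\le2$, against \eqref{isotropic}. So all members are integral.

The base scheme therefore has length four. The group $K(H)\cong(\ZZ/2)^2$ of translations preserving $H$ acts freely on it, so it is one reduced orbit. We choose a base point as the origin and put $\iota=-1$. The bundle $\iota^*H$ is a translate of $H$ with the same base locus, so $\iota^*H\cong H$. A member of $|H|$ is smooth at the origin and is determined by its tangent line there. Hence $\iota$ preserves every member.

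A singular member has geometric genus two. So it has exactly one singular point, which is fixed by $\iota$ and is not a base point. Thus only finitely many members are singular, and (1) follows.

The composite
\[
A\xrightarrow{\ \varphi_H\ }\widehat A\to\Pic^0(C)\xrightarrow{\ \Nm\ }A
\]
is multiplication by $\pm2$, so $\Nm$ is smooth. A connected \'etale double cover of $A$ stays connected over the ample curve $C$. Hence $\widehat A\to\Pic^0(C)$ is injective, and dually $P_C$ is connected. This proves (2).

On the generic member $C$ the involution $\iota$ fixes exactly the four base points. So $C/\iota$ is an elliptic curve, and it is the generic fiber of the fibration induced on $\Km(A)$. Since $C\to C/\iota$ is ramified, pullback embeds $\Pic^0(C/\iota)$ in $\Pic^0(C)$. The image lies in $P_C$, and therefore equals it.
\end{proof}

\begin{proposition}\label{k3}
Let $w=(0,D,s)\in\Lambda$ with $D$ ample and $D^2=4$. Let $L\in N(w)$ be supported on $C$. Then the curve $L\otimes P_C$ lies on a locally closed unirational surface in $N(w)$.
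\end{proposition}

\begin{proof}
Let $\cC\to\PP^1$ be the pencil $|\cO_A(C)|$. Its fibers are integral, so $G=\Pic^0_{\cC/\PP^1}$ is a smooth group scheme. The twisted line bundles on the fibers with vector $w$ form a $G$-torsor $T\to\PP^1$.

A rational map from a smooth variety to an abelian variety is a morphism, so the norm extends to a homomorphism $\Nm:G\to A\times\PP^1$. It is smooth and surjective, because its composite with $\widehat A\times\PP^1\to G$ is an \'etale isogeny.

The $A$-torsor induced by $T$ is trivial. Indeed it has finite order, and torsors over $\PP^1$ under finite $k$-group schemes are trivial. So there is a morphism $\tau:T\to A$ which is equivariant with respect to $\Nm$.

The fiber $Y$ of $\tau$ through $L$ is a torsor over $\PP^1$ under $\ker\Nm$, and it contains $L\otimes P_C$. As $Y\to\PP^1$ is smooth and surjective, its generic fiber is an everywhere locally trivial torsor. By Lemma \ref{pencil} and facts (i) and (ii), $Y$ is birational to a supersingular K3 surface of Artin invariant two or three. It is unirational by (iii). We take the open part of $Y$ lying over the smooth members of the pencil.
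\end{proof}

\section{Rational chain connectedness}\label{sec_rcc}

We now prove Theorem \ref{main}(2). We first produce enough curves lying on unirational subvarieties, and then use Proposition \ref{diagonal} to show that they connect the fibers of $a$.

\subsection{Test families}

\begin{definition}
A {\em test family} on $M(v)$ consists of a smooth projective morphism of varieties $S\to T$, whose fibers are connected curves, and an \'etale morphism $S\to M(v)$. We require that the image of each fiber lies on a closed unirational subvariety of $M(v)$. All fibers have the same class $\nu\in\Lambda_\QQ/\QQ v$, which we call the class of the family.

We say that $v$ is {\em good} if the classes of the test families span $\Lambda_\QQ/\QQ v$.
\end{definition}

The general fiber of $S\to T$ misses any given closed subset of $S$ of codimension at least two. This lets us transport test families by the map $h$ of Theorem \ref{extension}.

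To compute the effect on classes, consider a smooth projective curve $\Gamma\to U$ given by families $\cE$ and $\cL$, one of which is constant. The universal extension is
\[
0\to\cE\otimes\cN\to\cV\to\cL\to0,
\]
where $\cN$ is the line bundle on $\Gamma$ with fibers $\Ext^1(L,E)^\vee$. Its degree is that of the relative $R\Hom(\cL,\cE)$. By Grothendieck--Riemann--Roch we get
\begin{equation}\label{nu}
\nu(\cV)=\nu(\cE)+\nu(\cL)+\big(\langle\nu(\cL),e\rangle-\langle w,\nu(\cE)\rangle\big)\,e .
\end{equation}

\begin{proposition}\label{base}
Let $v\in\Lambda$ have rank $p$ and $v^2\ge6$. Assume that there is $\bar D\in\NS(A)/p$ with $\bar D^2=4$ and $\lambda_v(\bar D)=5$. Then $v$ is good.
\end{proposition}

\begin{proof}
Let $D$ be an ample lift of $\bar D$ with $D^2=4$. Choose $w=(0,D,s)\in\Lambda$ with $\langle v,w\rangle=5$, and put $e=v-w$. Then $\langle e,w\rangle=1$ and $e^2=v^2-6\geq0$. By Lemma \ref{pencil}, Theorem \ref{extension} applies.

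The curves $\{E\}\times(L\otimes P_C)$ are the fibers of a smooth projective fibration of $M(e)\times N(w)$. Those contained in $U$ form a test family on $M(v)$. Indeed $h$ is \'etale, and by Proposition \ref{k3} each of them lies on a unirational surface in $U$.

Let $\Gamma$ be one of these curves. We take for $\cL$ the product of a fixed $L$ with the Poincar\'e bundle, normalized at a point of $C$. Then $\nu(\cL)=-t\delta$, where $t>0$ is the degree of the theta divisor on $P_C$. Since $\langle\delta,e\rangle=-p$, formula \eqref{nu} gives
\[
\nu(\cV)=-t(\delta-pe)\equiv-t(\delta+pw)\pmod{\QQ v}.
\]

Now let $D$ vary. The subspace $\Lambda^0_\QQ$ of vectors of rank zero maps isomorphically onto $\Lambda_\QQ/\QQ v$. The vectors $\delta+pw$ lie in the affine hyperplane of $\Lambda^0_\QQ$ with equation $\langle v,x\rangle=4p$, and this hyperplane projects isomorphically onto $\NS(A)_\QQ$. By Lemma \ref{approximation} they span it affinely. As it does not contain the origin, they span $\Lambda_\QQ^0$.
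\end{proof}

\begin{proposition}\label{step}
Let $e$ and $w$ be as in Theorem \ref{extension}. If $e$ is good, then $v=e+w$ is good.
\end{proposition}

\begin{proof}
Let $S\to T$ be a test family on $M(e)$, and let $x\in\Lambda_\QQ$ represent its class. The morphism $S\times N(w)\to M(e)\times N(w)$ is \'etale. So the general fiber of $S\times N(w)\to T\times N(w)$ maps into $U$. After shrinking the base and composing with $h$ we obtain a test family on $M(v)$. By \eqref{nu} its class is represented by $x-\langle w,x\rangle e$.

The map $x\mapsto x-\langle w,x\rangle e$ is an isomorphism from $\Lambda_\QQ/\QQ e$ onto $w^\perp$. Since $\langle v,w\rangle=1+w^2\ne0$, the space $w^\perp$ maps onto $\Lambda_\QQ/\QQ v$.
\end{proof}

\subsection{A count of squares}

For $t,m\in\FF_p$, we say that $m$ is {\em allowed} for $t$ if
\[
(2m+1)^2-4mt
\]
is zero or a nonsquare. This forces $m\ne0$. We say that $t$ is {\em final} if $m=2$ is allowed for it, that is, if $25-8t$ is zero or a nonsquare.

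\begin{lemma}\label{count}
\begin{enumerate}
\item Let $\gamma\in\Pi$ have square $2t$, and let $m$ be allowed for $t$. Then there is $x\in\Pi$ with $x^2=2m$ and $\gamma\cdot x=2m+1$. Moreover $(\gamma-x)^2=2(t-m-1)$.
\item From any $t\in\FF_p$ one reaches a final element by at most two moves $t\mapsto t-m-1$, with $m$ allowed for $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t=0$, then $\gamma=0$ and $2m+1=0$, so any $x$ of square $2m$ will do. If $t\neq0$, let $u$ span $\gamma^\perp$. As $\Pi$ is anisotropic, $-2t\,u^2$ is a nonsquare. The vector
\[
x=\frac{2m+1}{2t}\,\gamma+yu
\]
has square $2m$ exactly when $-2t\,u^2y^2=(2m+1)^2-4mt$, and this equation has a solution $y\in\FF_p$. The last formula is immediate.

(2) Suppose first that $t\neq0,2$. The polynomial $4m^2+4(1-t)m+1$ then has distinct roots, so the Legendre symbols of its values add up to $-1$. Hence at least $(p+1)/2$ values of $m$ are allowed. There are exactly $(p+1)/2$ final elements, and $m\mapsto t-m-1$ is a bijection of $\FF_p$. So one move suffices.

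If $t=0$, then $m=-1/2$ is allowed and leads to $-1/2$. This differs from $0$ and $2$ unless $p=5$, and in that case $0$ is already final. If $t=2$, then $m=1/2$ is allowed and leads to $1/2$. This differs from $0$ and $2$ unless $p=3$, and in that case $2$ is already final.
\end{proof}

\begin{proposition}\label{good}
Every $v\in\Lambda$ of rank $p$ with $v^2\ge4p+26$ is good.
\end{proposition}

\begin{proof}
Suppose that $\lambda_v$ does not vanish on $R$. We take any $\bar D$ of square $4$ and change it by an element of $R$ so that $\lambda_v(\bar D)=5$. Then Proposition \ref{base} applies.

Otherwise $\lambda_v$ is the product with an element $\gamma\in\Pi$, and we write $\gamma^2=2t(v)$. If $t(v)$ is final, we conclude by Lemma \ref{count}(1) and Proposition \ref{base}.

In general, represent an allowed residue for $t(v)$ by an integer $m$ with $5\le m\le p+4$. Lemmas \ref{count}(1) and \ref{approximation} give an ample class $D$ with $D^2=2m\ge10$ and $\lambda_v(D)=2m+1$. This class contains a smooth curve. Choose $w=(0,D,s)\in\Lambda$ with $\langle v,w\rangle=2m+1$, and put $e=v-w$. Then $\lambda_e$ is the product with $\gamma-D$, and
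\[
\langle e,w\rangle=1,\qquad e^2=v^2-2m-2\ge v^2-(2p+10),\qquad t(e)=t(v)-m-1 .
\]

By Lemma \ref{count}(2), at most two such steps lead to a vector whose invariant $t$ is final. Its square is at least $v^2-2(2p+10)\ge6$, so it is good by Proposition \ref{base}. Hence $v$ is good by Proposition \ref{step}.
\end{proof}

\subsection{The fibers of the Albanese map}

We will use the maximal rationally chain connected fibration \cite[Section IV.5]{Ko}. For a normal projective variety $M$ over an uncountable algebraically closed field, it is a proper morphism $\psi:M^0\to Q$ defined on a dense open subset of $M$. Its fibers are rationally chain connected, and a very general fiber contains every rational curve of $M$ that meets it. After shrinking, we may assume that $Q$ is quasi-projective.

\vskip 4mm
\noindent{\bf Proof of Theorem \ref{main}(2).}
Put $M=M(v)$. Since $v^2\ge4p+26$, Proposition \ref{good} gives finitely many test families whose classes span $\Lambda_\QQ/\QQ v$. Let $\Gamma_1,\dots,\Gamma_r$ be the images of very general members.

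Each $\Gamma_i$ passes through a very general point of $M$ and lies on a unirational subvariety. So it is contained in a fiber of $\psi$, and it is contracted by $a$. By Proposition \ref{diagonal}(2), the class of every curve contracted by $a$ is a rational linear combination of the classes $[\Gamma_i]$.

We claim that $\psi$ is constant on every irreducible curve $\Gamma$ which meets $M^0$ and is contracted by $a$. Suppose not. Choose a hypersurface section $H\subset Q$ that meets $\psi(\Gamma\cap M^0)$, does not contain it, and avoids the points $\psi(\Gamma_i)$. Let $G$ be the closure of $\psi^{-1}(H)$ in $M$. It is a divisor on a smooth variety with
\[
G\cdot\Gamma_i=0\quad\text{for all $i$},\qquad G\cdot\Gamma>0 .
\]
This is a contradiction, and the claim follows.

Every irreducible component of a general fiber of $a$ meets $M^0$. By the claim it lies in a single fiber of $\psi$. Hence any two points of a connected component $K$ of a general fiber of $a$ are joined by a chain of rational curves in $M$. Such a chain is contracted by $a$, so it stays in $K$. Thus $K$ is rationally chain connected.

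The morphism $a$ factors through the Albanese map, and the Albanese map contracts $K$. So the general fibers of the two maps have the same connected components, and $K=K(v)$.

It remains to compute the dimension. The proof of Proposition \ref{good} gives a decomposition $v=e+w$ as in Theorem \ref{extension}. The formula defining $a$ makes sense for all twisted sheaves and is additive in exact sequences. On $N(w)$ its first component is $L\mapsto\cO_A(pC)$, where $C$ is the support of $L$. For fixed $C$ its second component is $\pm p\Nm$, up to translation. Hence $a(M)$ has dimension four, and $\dim K(v)=(2n+4)-4=2n$.
\qed

\end{document}
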